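# The Schoenberg–Hiai theorem in fixed dimension: sharp stability, structure and regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiai showed that the functions on a symmetric interval which are entrywise positive, monotone or convex in every dimension are power series with sign conditions on their coefficients. We prove a sharp version of this theorem that assumes only one dimension $n$. On $(-1,1)$, the largest distance from a normalized function of order $n$ to the dimension-free class is asymptotic to $\kappa/n^2$, for an explicit constant $\kappa=0.10845\ldots$. If fractional powers are also allowed, the distance is exponentially small. We also prove Hiai's regularity conjecture and classify the even and the odd preservers in every fixed dimension.

## 1. Introduction

Let $0<\alpha\le\infty$ and $f:(-\alpha,\alpha)\to\mathbb R$, and write $f[A]=[f(a_{ij})]$. Matrices are real symmetric with entries in the domain of $f$. Following Hiai [H], we say that $f$ is, of order $n$,

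- *S-positive* if $f[A]\succeq0$ whenever $A\succeq0$;
- *S-monotone* if $f[A]\succeq f[B]$ whenever $A\succeq B\succeq0$;
- *S-convex* if $f[\lambda A+(1-\lambda)B]\preceq\lambda f[A]+(1-\lambda)f[B]$ whenever $A\succeq B\succeq0$ and $0\le\lambda\le1$.

Here $A,B$ are $n\times n$. Denote the three classes by $\mathcal P_n,\mathcal M_n,\mathcal C_n$. Constants do not affect monotonicity and affine functions do not affect convexity. We therefore normalize by $f(0)=0$ in $\mathcal M_n$ and by $f(0)=f'(0)=0$ in $\mathcal C_n$ ($n\ge2$).

Let $\mathcal P_\infty,\mathcal M_\infty,\mathcal C_\infty$ consist of the convergent series $\sum_{k\ge j}c_kx^k$ with $c_k\ge0$, for $j=0,1,2$ respectively. Put $\phi_p(x)=|x|^p$ and $\psi_p(x)=\operatorname{sgn}(x)|x|^p$.

### Known results

The main theorem of [H], Theorem 4.1, states that $\bigcap_n\mathcal X_n=\mathcal X_\infty$ for $\mathcal X=\mathcal P,\mathcal M,\mathcal C$. The case $\mathcal P$ is due to Schoenberg [S] and Rudin [R].

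In fixed dimension, Horn and Loewner [Ho] found necessary conditions, and FitzGerald and Horn [FH] classified the powers. Belton, Guillot, Khare and Putinar [BGKP] and Khare and Tao [KT] found sharp coefficient bounds for sums of powers with one negative term.

The strongest result is due to Bouthat and Guillot [BG] and concerns matrices with **positive entries**. With $\mathcal E=x\,d/dx$, consider the condition

$$[\mathcal E^{i+j}f]_{i,j=0}^{n-1}\succeq0\quad\text{on }(0,\alpha),\text{ in the sense of distributions}.\tag{$E_n$}$$

For $n\ge2$, a function on $(0,\alpha)$ preserves positivity in order $n$ if and only if it is continuous, satisfies $(E_n)$, and has nonnegative distributional derivatives of orders $0,\dots,n-1$. Such a function is $C^{2n-4}$ [BG, Theorem 4.1 and Remark 4.2]. Xie [X] obtained a related criterion for Green matrices.

These criteria do not cover zero or negative entries. To my knowledge, on Hiai's interval $(-\alpha,\alpha)$ the class $\mathcal P_n$ has been described only for $n\le2$. On neither interval was it known how far the class of order $n$ lies from the dimension-free class.

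### New results

Let $\sigma>2$ and $\tau>0$ be the unique solutions of

$$e^\sigma=\frac{\sigma+2}{\sigma-2},\qquad \tau^2=(\sigma-2)(1-\tau+e^{-\tau}).$$

Numerically, $\sigma\approx2.39936$ and $\tau\approx0.61035$. Put

$$\kappa=\tfrac12(\sigma-2)e^{-\tau}=0.10845\ldots$$

In Theorems A and B we take $\alpha=1$, and all norms and distances are uniform. For other $\alpha$, apply them to $f(rx)$ with $0<r<\alpha$.

**Theorem A (sharp stability).** *For each of $\mathcal X=\mathcal P,\mathcal M,\mathcal C$,*

$$\sup\{\operatorname{dist}(f,\mathcal X_\infty):f\in\mathcal X_n,\ \|f\|\le1\}=\frac{\kappa}{n^2}+O\Big(\frac{\log n}{n^3}\Big).$$

*For the positivity preservers of order $n$ on $(0,1)$, the same formula holds with $\kappa/4$ in place of $\kappa$.*

The next theorem shows that this distance comes from fractional powers, up to an exponentially small error.

**Theorem B (structure).** *Let $n\ge3$, let $f\in\mathcal P_n$ be bounded, and let $1\le m\le n-2$. The coefficients $c_k=f^{(k)}(0)/k!$, $k\le n-3$, exist and are nonnegative. Put $T_m(x)=\sum_{k<m}c_kx^k$.*

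1. *For $|x|<1$, we have $|f(x)-T_m(x)|\le\|f\|\,|x|^m$.*
2. *There is a finite sum $h=T_m+\sum_i(a_i\phi_{p_i}+b_i\psi_{p_i})$, with $a_i,b_i\ge0$ and real $p_i\ge m$, such that*
$$|f(x)-h(x)|\le 2e^{-(n-m)/11}\,\|f\|\,|x|^m\qquad(|x|<1).$$
3. *Exponential order is optimal: some $f\in\mathcal P_n$ with $\|f\|\le1$ has distance at least $e^{-8n}$ from every nonnegative combination of the $\phi_p,\psi_p$, $p\ge0$.*

Letting $m=n-2\to\infty$ in part 1, and using (H3) below, recovers Hiai's theorem.

Our last theorem is exact. Consider the condition

$$f\in C^{n-3}(-\alpha,\alpha),\quad\text{and } f^{(n-3)}\text{ is locally Lipschitz on }(-\alpha,\alpha).\tag{$L_n$}$$

**Theorem C (regularity and exact criteria).** *Let $n\ge3$ and $0<\alpha\le\infty$.*

1. *Every $f\in\mathcal P_n$ satisfies $(L_n)$. It need not be $C^{n-2}$.*
2. *An even or odd function belongs to $\mathcal P_n$ if and only if it satisfies $(L_n)$ and $(E_n)$.*
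3. *An arbitrary function belongs to $\mathcal P_3$ if and only if it is locally Lipschitz and preserves positivity on the $3\times3$ matrices of rank one.*

In [H, Remark 3.4], Hiai conjectured that members of $\mathcal P_n$ are $C^{n-3}$ on $(-\alpha,\alpha)$ and $C^{n-2}$ on $(0,\alpha)$. The second assertion follows from [BG], and part 1 proves the first. By (H2) below, Theorem C also gives the corresponding statements for monotone and convex functions.

I do not obtain an exact criterion for functions of mixed parity when $n\ge4$. Theorems A, B and C(1) have no parity restriction.

### Facts used from [H]

**(H1)** (Lemma 2.1, Proposition 2.2.) We have $f\in\mathcal P_2$ if and only if $f$ is nonnegative and nondecreasing on $[0,\alpha)$ and, for $s,t\in(0,\alpha)$, satisfies $f(\sqrt{st})^2\le f(s)f(t)$ and $|f(-t)|\le f(t)$. Such an $f$ is continuous on $(0,\alpha)$.

**(H2)** (Theorem 3.2.) For $n\ge3$, $f$ is S-monotone of order $n$ if and only if $f'$ exists and lies in $\mathcal P_n$. It is S-convex of order $n$ if and only if $f''$ exists and lies in $\mathcal P_n$.

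**(H3)** (Section 1, Proposition 3.3.) With our normalizations, $\mathcal C_n\subset\mathcal M_n\subset\mathcal P_n$ for $n\ge2$.

**(H4)** (Theorem 5.1.) For $n\ge3$, the functions $\phi_p,\psi_p$ lie in $\mathcal P_n$ if $p\ge n-2$, and in $\mathcal C_n$ if $p\ge n$.

## 2. A finite-order Bernstein–Widder theorem

Let $\mathcal K_N$ be the class of continuous functions $F$ on an interval $(-\infty,\beta)$ such that $[F(s_i+s_j)]_{i,j=1}^N\succeq0$ for all $s_i<\beta/2$.

A *mollification* of $F$ is $\int F(s-u)\eta(u)\,du$, where $\eta$ is a smooth probability density with compact support in $(0,\varepsilon)$. Mollification preserves $\mathcal K_N$. We write $\partial=d/ds$.

**Lemma 1.** *A continuous $F$ lies in $\mathcal K_N$ if and only if $P(\partial)^2F\ge0$, as a distribution, for every real polynomial $P$ of degree less than $N$. In that case $F\in C^{2N-4}$, provided $N\ge2$.*

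*Proof.* For smooth $F$ the equivalence is Karlin's criterion [K, Chapter 2, Theorem 2.6], in the form given in [BG, Lemma 2.1 and Corollary 2.2]. Both conditions survive mollification and locally uniform limits, which gives the general case. Finally, $\partial^{2N-2}F\ge0$, so $\partial^{2N-4}F$ is a convex function and hence continuous. ∎

Thus, for continuous $f$, condition $(E_n)$ means that $f\circ\exp\in\mathcal K_n$. The next lemma is a variant of the descent argument in [BG, Theorem 3.2].

**Lemma 2.** *Let $N\ge2$, and let $F\in\mathcal K_N$ be bounded near $-\infty$. Then $F$ is nondecreasing. Moreover, $Q(\partial)F\ge0$ for every polynomial $Q$ of degree at most $2N-2$ that is nonnegative on $[0,\infty)$.*

*Proof.* The function $F$ is convex and bounded near $-\infty$. Hence it is nondecreasing and has a finite limit there. After mollifying, we may assume that $F$ is smooth and that its derivatives of positive order tend to $0$ at $-\infty$. If $\deg P\le N-2$, Lemma 1 gives

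$$\partial P(\partial)^2F(s)=\int_{-\infty}^s(\partial P(\partial))^2F\ge0 .$$

By the Markov–Lukács theorem, $Q(\lambda)$ is a sum of terms $P(\lambda)^2$ with $\deg P\le N-1$ and terms $\lambda P(\lambda)^2$ with $\deg P\le N-2$. ∎

Let $\mathcal L$ be the cone of finite sums $\sum w_ie^{p_is}$ with $w_i,p_i\ge0$. The following estimate is the main step of the paper.

**Proposition 3.** *If $N\ge3$ and $F\in\mathcal K_N$ is bounded on $(-\infty,0)$, then*

$$\operatorname{dist}(F,\mathcal L)\le\tfrac95\left(\tfrac56\right)^N\|F\|.$$

The proof writes $F$ as an integral of translates of a high derivative, as in the theory of multiply monotone functions [W]. It then approximates each translate separately by the classical device of matching moments.

*Proof.* Being bounded, monotone and continuous, $F$ is uniformly continuous. So its mollifications converge uniformly. We may therefore assume that $F$ is smooth on $(-\infty,0]$ and that its derivatives of positive order vanish at $-\infty$.

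Put $k=N-2$. By Lemma 2, $F^{(j)}\ge0$ for $j\le2k+1$. Repeated integration and Tonelli's theorem give

$$F(s)-F(-\infty)=\int_0^\infty\frac{t^{j-1}}{(j-1)!}F^{(j)}(s-t)\,dt\qquad(1\le j\le2k).\tag{1}$$

Fix $t>0$ and put $G_t(s)=F^{(k)}(s-t)$ for $s\le0$. If $\deg Q\le k$ and $Q\ge0$ on $[0,\infty)$, then Lemma 2, applied to $\lambda^kQ(\lambda)$, gives $Q(\partial)G_t(0)\ge0$. By the separation theorem, the vector $(G_t^{(j)}(0))_{j=0}^k$ lies in the closed convex cone generated by the vectors $(1,p,\dots,p^k)$, $p\ge0$. Hence there is a sequence $L_r\in\mathcal L$ with

$$L_r^{(j)}(0)\to G_t^{(j)}(0)\qquad(0\le j\le k).$$

Both $G_t^{(k)}$ and $L_r^{(k)}$ are nonnegative and nondecreasing. So on $(-\infty,0]$ they differ by at most $F^{(2k)}(-t)+o(1)$ as $r\to\infty$. Taylor's formula at $0$ gives

$$|G_t-L_r|\le E(t)+o(1)\ \text{ on }[-t/5,0],\qquad E(t):=\frac{(t/5)^k}{k!}F^{(2k)}(-t).$$

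The functions $G_t$ and $L_r$ are also nonnegative and nondecreasing. Hence on $(-\infty,-t/5]$ both take values in $[0,\,G_t(-t/5)+E(t)+o(1)]$. Therefore

$$\operatorname{dist}(G_t,\mathcal L)\le F^{(k)}(-6t/5)+E(t).\tag{2}$$

The map $t\mapsto G_t$ is norm continuous, and $\|G_t\|=F^{(k)}(-t)$. So (1) with $j=k$ is a convergent Bochner integral. Distance to a convex cone is continuous and sublinear, and the constant $F(-\infty)$ belongs to $\mathcal L$. Using (2), and then (1) at $s=0$ with $j=k$ and $j=2k$, we get

$$\operatorname{dist}(F,\mathcal L)\le\int_0^\infty\frac{t^{k-1}}{(k-1)!}\operatorname{dist}(G_t,\mathcal L)\,dt\le\left[\Big(\frac56\Big)^k+\binom{2k-1}{k}5^{-k}\right]\|F\|.$$

Since $\binom{2k-1}k\le4^{k-1}$, the bracket is at most $\frac54(\frac56)^k=\frac95(\frac56)^N$. ∎

## 3. Regularity: proof of Theorem C(1)

Let $f\in\mathcal P_n$. By (H1), $f$ is continuous on $(0,\alpha)$. Rank-one matrices show that $f\circ\exp\in\mathcal K_n$. So $f$ satisfies $(E_n)$ and is $C^{2n-4}$ on $(0,\alpha)$. We transfer part of this smoothness to the whole interval.

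Fix $0<b<a<\alpha$, and define vectors in $\mathbb R^2$ by

$$y=(\sqrt a,0),\qquad\gamma(s)=\big(s/\sqrt a,\ \sqrt{a-s^2/a}\,\big)\quad(|s|<a).$$

Then $|y|^2=|\gamma(s)|^2=a$ and $\langle y,\gamma(s)\rangle=s$. Near the diagonal $s=t$, the inner product $\langle\gamma(s),\gamma(t)\rangle$ is positive. Hence $K(s,t)=f(\langle\gamma(s),\gamma(t)\rangle)$ is $C^{2n-4}$ there.

Let $1\le k\le n-2$, let $|s|\le b$, and let $h>0$ be small. Applying $f$ to the Gram matrix of the $k+2\le n$ vectors $y,\gamma(s),\gamma(s+h),\dots,\gamma(s+kh)$ gives a positive semidefinite matrix. Put $z_i=(-1)^{k-i}\binom ki$, so that $\Delta_h^kf(s)=\sum_iz_if(s+ih)$. The Cauchy–Schwarz inequality for this matrix gives

$$|\Delta_h^kf(s)|^2\le f(a)\sum_{i,j=0}^kz_iz_jK(s+ih,s+jh)\le Ch^{2k}.$$

The last bound is uniform for $|s|\le b$, because the double sum is an integral of values of $\partial_1^k\partial_2^kK$ over $[0,h]^{2k}$.

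Taking $k=1$ shows that $f$ is locally Lipschitz. Taking $k=n-2$ and letting $h\to0$ shows that the distribution $f^{(n-2)}$ is a bounded function on $(-b,b)$. This proves $(L_n)$.

Finally, $x^{n-3}|x|$ lies in $\mathcal P_n$ by (H4), and it is not $C^{n-2}$. ∎

## 4. Structure: proof of Theorem B

Let $\mathcal R_N$ be the class of continuous functions $g$ on $(-\alpha,\alpha)\setminus\{0\}$ such that $[g(u_iu_j)]_{i,j=1}^N\succeq0$ whenever $0<u_i^2<\alpha$. The next lemma removes Taylor coefficients one at a time. A similar device is used for rank-constrained preservers in [GKR].

**Lemma 4.** *Let $n\ge3$, and let $f\in\mathcal R_n$ satisfy $(L_n)$. Put $c_k=f^{(k)}(0)/k!$ for $k\le n-3$, and*

$$g_m(x)=x^{-m}\Big(f(x)-\sum_{k<m}c_kx^k\Big)\qquad(0\le m\le n-2).$$

*Then $c_k\ge0$ and $g_m\in\mathcal R_{n-m}$. Moreover, $|g_m(x)|\le g_m(y)$ for $0<|x|\le y<\alpha$.*

*Proof.* By $(L_n)$ and Taylor's formula, every $g_m$ is bounded near $0$. Also $g_m(x)\to c_m$ as $x\to0$ if $m\le n-3$.

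We have $g_0\in\mathcal R_n$. Suppose that $m\le n-3$ and $g_m\in\mathcal R_N$, where $N=n-m$. Then $g_m\ge0$ on $(0,\alpha)$, so $c_m\ge0$. Test $[g_m(u_iu_j)]$ on the vector $(z_1,\dots,z_{N-1},-\sum_{i<N} z_i)$ and let $u_N\to0$. This gives

$$\sum_{i,j<N}z_iz_j\big(g_m(u_iu_j)-c_m\big)\ge0.$$

Replacing $z_i$ by $z_i/u_i$ shows that $g_{m+1}=(g_m-c_m)/x$ lies in $\mathcal R_{N-1}$. This completes the induction.

In particular, every $g_m$ lies in $\mathcal R_2$. By Lemma 2 it is nondecreasing on $(0,\alpha)$. The choice $u=(\sqrt x,-\sqrt x)$ gives $|g_m(-x)|\le g_m(x)$ for $x>0$. ∎

**Proof of B(1).** Lemma 4 applies, by Theorem C(1). It gives $c_k\ge0$ and

$$|g_m(x)|\le g_m(1-)=f(1-)-T_m(1)\le\|f\|.$$

Multiply by $|x|^m$. ∎

**Proof of B(2).** We may assume $f\ne0$. If $n-m\le5$, then $2e^{-(n-m)/11}>1$, so $h=T_m$ works. Otherwise put $N=\lfloor(n-m)/2\rfloor\ge3$ and

$$F_\pm(s)=\tfrac12\big(g_m(e^s)\pm g_m(-e^s)\big)\qquad(s<0).$$

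We use the doubling argument of [H, Lemma 4.2]. Apply $g_m\in\mathcal R_{2N}$ to the points $(u,-u)$, where $u\in(0,1)^N$, and test on the vectors $(z,\pm z)$. This shows that $F_\pm\in\mathcal K_N$. Both functions are bounded and nonnegative, and they are nondecreasing by Lemma 2. Hence

$$\|F_+\|+\|F_-\|=g_m(1-)\le\|f\|.$$

Also

$$\tfrac95\big(\tfrac56\big)^N\le\tfrac95\sqrt{\tfrac65}\,\big(\tfrac56\big)^{(n-m)/2}<2e^{-(n-m)/11}.$$

By Proposition 3, there are $L_\pm\in\mathcal L$ such that, for $0<|x|<1$,

$$\big|g_m(x)-L_+(\log|x|)-\operatorname{sgn}(x)L_-(\log|x|)\big|\le2e^{-(n-m)/11}\|f\|.$$

Multiply by $x^m$. The functions $x^m\phi_p$ and $x^m\psi_p$ are $\phi_{p+m}$ and $\psi_{p+m}$ in some order, so we obtain the required $h$. At $x=0$, both $f$ and $h$ equal $c_0$. ∎

**Proof of B(3).** By [BGKP, Theorem 1.1], the polynomial $\sum_{k<n}x^k-\varepsilon x^n$ preserves positivity on $n\times n$ matrices with entries in the closed unit disc, provided $0\le\varepsilon\le1/\sum_{k<n}\binom nk^2$. Hence

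$$f(x)=\frac1n\Big(\sum_{k<n}x^k-4^{-n}x^n\Big)$$

belongs to $\mathcal P_n$, and $\|f\|=f(1)\le1$ by (H1). Put

$$u=e^{-1/n},\qquad Q(y)=y\prod_{k=0}^{n-1}(y-u^k)^2=\sum_{j\ge1}q_jy^j,\qquad \ell(h)=\sum_jq_jh(u^j).$$

The functional $\ell$ has norm at most $4^n$, and $\ell(\phi_p)=\ell(\psi_p)=Q(u^p)\ge0$ for $p\ge0$. Since $u^k-u^n\ge(n-k)/(en)$ and $n!\ge(n/e)^n$, we have $Q(u^n)\ge e^{-4n-1}$. Thus

$$\ell(f)=-\frac{4^{-n}}nQ(u^n)\le-\frac{4^{-n}e^{-4n-1}}n.$$

The distance in question is therefore at least $16^{-n}e^{-4n-1}/n\ge e^{-8n}$. ∎

## 5. The sharp constant: proof of Theorem A

Let $\Lambda$ be one of $\mathbb N_0$, $2\mathbb N_0$, $2\mathbb N_0+1$, and let $d\in\{1,2\}$ be its spacing. Let $\rho_\Lambda(p)$ be the distance in $C[0,1]$ from $x^p$ to the polynomials with nonnegative coefficients and exponents in $\Lambda$.

**Lemma 5.** *As $p\to\infty$,*

$$\rho_\Lambda(p)\le\frac{\kappa d^2}{4p^2}+O(p^{-3}),$$

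*and exponents in $[p-3,p+3]$ suffice for this bound. If $p$ lies midway between consecutive points of $\Lambda$, then equality holds up to $O(p^{-3})$.*

*Proof.* Put $t_0=0$, $t_1=\tau$ and $t_2=\tau+\sigma$. Define

$$b=2-t_1-t_2,\qquad a=t_1t_2+b,\qquad w(t)=(t^2+bt+a)e^{-t}.$$

Then $w'(t)=-(t-t_1)(t-t_2)e^{-t}$. The equations defining $\sigma$ and $\tau$ give

$$\begin{aligned}w(t_0)&=\tau^2+(\sigma-2)(\tau-1)=2\kappa,\\ w(t_1)&=(2-\sigma)e^{-\tau}=-2\kappa,\\ w(t_2)&=(2+\sigma)e^{-\tau-\sigma}=2\kappa.\end{aligned}$$

Hence $\max_{t\ge0}|w(t)|=2\kappa$.

*Upper bound.* For $l\in\Lambda$ and $l\le y\le l+d$, put $V(y)=(y-l)(l+d-y)$. This is the variance of the random variable with mean $y$ and values in $\{l,l+d\}$. The function $V$ is Lipschitz, and $0\le V\le d^2/4$.

Let $v=V(p)$, and let $X$ be the random variable of this kind with mean $p-bv/(2p)$. For large $p$,

$$|X-p|\le3,\qquad\mathbb E(X-p)=-\frac{bv}{2p},\qquad\mathbb E(X-p)^2=v+O(1/p).$$

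Write $x=e^{-t/p}$ and expand $e^{-(X-p)t/p}$ to second order. After multiplication by $e^{-t}$, the remainder is at most $(3t/p)^3e^{-t(1-3/p)}$. This is $O(p^{-3})$ uniformly in $t\ge0$. Therefore

$$\Big(1+\frac{av}{2p^2}\Big)\mathbb E\,x^X=x^p+\frac{v}{2p^2}\,w(t)+O(p^{-3})$$

uniformly on $(0,1]$. The left side is an admissible polynomial, so the upper bound follows.

*Lower bound.* For $i=0,1,2$, let $z_i=Ce^{t_i}/\prod_{j\ne i}(t_i-t_j)$, where $C>0$ is chosen so that $\sum|z_i|=1$. The signs of the $z_i$ are $+,-,+$. Put $q(\lambda)=\sum z_ie^{-\lambda t_i}$. A second divided difference annihilates affine functions, so

$$q(1)=q'(1)=0,\qquad q''(1)=\sum z_iw(t_i)=2\kappa.$$

The function $e^{\lambda t_1}q(\lambda)$ is strictly convex and has a double zero at $1$. So $q(\lambda)>0$ for $\lambda\ne1$. Also $q(\lambda)\to z_0>0$ as $\lambda\to\infty$. It follows that

$$\eta:=\inf\Big\{q(\lambda):\lambda\ge0,\ |\lambda-1|\ge\frac d{2p}\Big\}=\frac{\kappa d^2}{4p^2}+O(p^{-3}).$$

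Let $p$ be a midpoint, let $g=\sum_{k\in\Lambda}\beta_kx^k$ be admissible, and put $\varepsilon=\|g-x^p\|$. Then

$$\varepsilon\ge\sum_iz_i\big(g(e^{-t_i/p})-e^{-t_i}\big)=\sum_k\beta_k\,q(k/p)\ge\eta\,g(1)\ge\eta(1-\varepsilon).$$

Thus $\varepsilon\ge\eta/(1+\eta)$, as required. ∎

**Upper bound in Theorem A.** Let $n$ be large, and let $f\in\mathcal X_n$ with $\|f\|\le1$. By (H3), $f\in\mathcal P_n$. Apply Theorem B(2) with $m=n-\lceil33\log n\rceil$. It gives $\|f-h\|\le2n^{-3}$, and hence

$$\sum_i(a_i+b_i)\le h(1)\le1+2n^{-3}.$$

Using Lemma 5, replace each $\phi_{p_i}$ by an even polynomial and each $\psi_{p_i}$ by an odd one. By parity, the estimates hold on all of $[-1,1]$. The resulting polynomial $g$ has nonnegative coefficients, and its first two coefficients are $c_0,c_1$. So $g\in\mathcal X_\infty$, and

$$\|f-g\|\le2n^{-3}+(1+2n^{-3})\Big(\frac\kappa{m^2}+O(m^{-3})\Big)=\frac\kappa{n^2}+O\Big(\frac{\log n}{n^3}\Big).$$

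**Lower bound.** Let $p$ be the odd integer in $\{n,n+1\}$. By (H3) and (H4), $\phi_p\in\mathcal X_n$, and $\|\phi_p\|=1$. The series of a bounded $g\in\mathcal P_\infty$ converges uniformly. Replacing $g$ by its even part does not increase $\|\phi_p-g\|$. Hence

$$\operatorname{dist}(\phi_p,\mathcal X_\infty)\ge\rho_{2\mathbb N_0}(p)=\kappa n^{-2}+O(n^{-3}).$$

**The interval $(0,1)$.** Let $f$ be a preserver of order $n$ on $(0,1)$ with $\|f\|\le1$. By the result of [BG] quoted in Section 1, the functions $f,\dots,f^{(n-2)}$ are continuous, nonnegative and nondecreasing. They therefore extend continuously to $0$.

The proof of Lemma 4, with all $u_i>0$, now gives $c_k\ge0$, $g_m\circ\exp\in\mathcal K_{n-m}$ and $0\le g_m\le1$. Applying Proposition 3 directly to $g_m\circ\exp$ gives the conclusion of B(2) on $(0,1)$. The upper bound follows as above, now with $\Lambda=\mathbb N_0$ and $d=1$. For the lower bound, apply Lemma 5 to $x^{n+1/2}$, which is a preserver by (H4). ∎

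## 6. The exact criteria: proof of Theorem C(2) and C(3)

In both parts, necessity follows from Section 3. For sufficiency we use two tools.

**Descent.** Suppose that $f$ satisfies $(L_n)$ and $(E_n)$, and let $F=f\circ\exp$. Lemmas 1 and 2 give $F\in C^2$ and $F'\in\mathcal K_{n-1}$. Multiplication by $e^{-s}$ acts on the matrices $[F'(s_i+s_j)]$ by diagonal congruence. Hence

$$f'\circ\exp\in\mathcal K_{n-1}.\tag{3}$$

By $(L_n)$, $f'$ is bounded near $0$. Lemma 2 therefore shows that $f'$ is nondecreasing on $(0,\alpha)$. By (3) and (H1),

$$\text{the even and odd extensions of }f'|_{(0,\alpha)},\text{ with value }0\text{ at }0,\text{ lie in }\mathcal P_2.\tag{4}$$

**The FitzGerald–Horn identity** [FH] (see also [KT]). Let $A\succeq0$ be $n\times n$. Put $B=[a_{in}a_{jn}/a_{nn}]$, or $B=0$ if $a_{nn}=0$. Then $B$ has rank at most one and $0\preceq B\preceq A$. In particular, the entries of $B$ lie in $(-\alpha,\alpha)$.

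The matrices $A$ and $B$ have the same last row and column. So $f[A]-f[B]$ vanishes outside its leading $(n-1)\times(n-1)$ block. Writing $A_0,B_0$ for the leading blocks of $A,B$, that block equals

$$\int_0^1(A_0-B_0)\circ f'[tA_0+(1-t)B_0]\,dt,\tag{5}$$

where $\circ$ is the entrywise product. This identity holds entrywise for every locally Lipschitz $f$.

**Proof of C(2).** We use induction on $n$. Let $f$ be even or odd and satisfy $(L_n)$ and $(E_n)$.

First, $f'\in\mathcal P_{n-1}$. For $n=3$ this is (4), with $f'(0)$ defined to be $0$, which does not affect (5). For $n\ge4$, the function $f'$ is odd or even and satisfies $(L_{n-1})$. It satisfies $(E_{n-1})$ by (3), so the induction hypothesis applies.

Next, $f$ preserves positivity in rank at most one. If all $u_i\ne0$, then $[f(|u_i||u_j|)]\succeq0$ by $(E_n)$. The matrix $[f(u_iu_j)]$ equals this matrix if $f$ is even, and its conjugate by $\operatorname{diag}(\operatorname{sgn}u_i)$ if $f$ is odd. The case of zero coordinates follows by continuity.

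Thus $f[B]\succeq0$. The matrix (5) is positive semidefinite by the Schur product theorem. Hence $f[A]\succeq0$. ∎

**Proof of C(3).** The hypotheses give $(L_3)$, $(E_3)$ and $f\in\mathcal R_3$. Let $A\succeq0$ be $3\times3$, let $J$ be the all-ones matrix, and put $\pi=a_{12}a_{13}a_{23}$. Replacing $A$ by $A+\varepsilon J$ and using continuity, we may assume $\pi\ne0$.

*Case $\pi>0$.* Relabel so that $a_{12}>0$. Then $a_{13}a_{23}>0$, so $A_0$ and $B_0$ have positive entries. By (4), the matrix (5) is positive semidefinite. Since $f[B]\succeq0$ by hypothesis, $f[A]\succeq0$.

*Case $\pi<0$.* Let $g(x)=(f(x)-f(0))/x$. Lemma 4 gives $f(0)\ge0$, $g\in\mathcal R_2$ and

$$g(a_{ij})^2\le g(\sqrt{a_{ii}a_{jj}})^2\le g(a_{ii})g(a_{jj}).$$

So we can write $g(a_{ij})=\theta_{ij}\sqrt{g(a_{ii})g(a_{jj})}$ with $\theta_{ij}=\theta_{ji}\in[-1,1]$ and $\theta_{ii}=1$.

Let $A'=[\theta_{ij}a_{ij}]$. Its principal minors of orders one and two are nonnegative. Since $\theta_{12}\theta_{13}\theta_{23}\pi\ge\pi$, we also have

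$$\det A'\ge a_{11}a_{22}a_{33}-a_{11}a_{23}^2-a_{22}a_{13}^2-a_{33}a_{12}^2+2\pi=\det A\ge0.$$

So $A'\succeq0$. With $D=\operatorname{diag}\big(\sqrt{g(a_{ii})}\big)$, we conclude that $f[A]=f(0)J+DA'D\succeq0$. ∎

## References

- **[BG]** L. Bouthat and D. Guillot, *A finite-order characterization of entrywise positivity preservers*, arXiv:2608.15904 (2026).
- **[BGKP]** A. Belton, D. Guillot, A. Khare and M. Putinar, *Matrix positivity preservers in fixed dimension. I*, Adv. Math. 298 (2016), 325–368.
- **[FH]** C. H. FitzGerald and R. A. Horn, *On fractional Hadamard powers of positive definite matrices*, J. Math. Anal. Appl. 61 (1977), 633–642.
- **[GKR]** D. Guillot, A. Khare and B. Rajaratnam, *Preserving positivity for rank-constrained matrices*, Trans. Amer. Math. Soc. 369 (2017), 6105–6145.
- **[H]** F. Hiai, *Monotonicity for entrywise functions of matrices*, Linear Algebra Appl. 431 (2009), 1125–1146. Numbering follows the 2007 arXiv version.
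- **[Ho]** R. A. Horn, *The theory of infinitely divisible matrices and kernels*, Trans. Amer. Math. Soc. 136 (1969), 269–286.
- **[K]** S. Karlin, *Total Positivity, Vol. I*, Stanford University Press, 1968.
- **[KT]** A. Khare and T. Tao, *On the sign patterns of entrywise positivity preservers in fixed dimension*, Amer. J. Math. 143 (2021), 1863–1929.
- **[R]** W. Rudin, *Positive definite sequences and absolutely monotonic functions*, Duke Math. J. 26 (1959), 617–622.
- **[S]** I. J. Schoenberg, *Positive definite functions on spheres*, Duke Math. J. 9 (1942), 96–108.
- **[W]** R. E. Williamson, *Multiply monotone functions and their Laplace transforms*, Duke Math. J. 23 (1956), 189–207.
- **[X]** W. Xie, *Entrywise positivity preservers on Green matrices*, arXiv:2608.18491 (2026).
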